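\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mor}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}

\title[Finiteness of generalized preprojective algebras]{When generalized preprojective algebras are noetherian and finite over their center}
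\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Thanhoffer de V\"olcsey and Presotto attached a graded algebra $\Pi_R(S)$ to a relative Frobenius pair of commutative rings, and showed that in rank 4 it is noetherian and finite over its center. We extend this theorem to noncommutative rings and to arbitrary graphs. For module-finite algebras over a commutative noetherian ring, joined by mutually dual free bimodules, the preprojective algebra is noetherian if and only if the Cartan matrix is of finite or affine type. If the rings are commutative, it is finite over its center in every affine type other than $A_l^{(1)}$ and $C_l^{(1)}$, where this can fail. If $S$ is any Frobenius algebra of rank 4 over a reduced ring $R$, then $\Pi_R(S)$ is finite over its center if and only if the Nakayama automorphism of $S$ has finite order.
\end{abstract}

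\maketitle

\tableofcontents

\section{Introduction}
\subsection{Definitions}
The letter $R$ always stands for a commutative noetherian ring. Other rings need not be commutative. Modules are right modules unless stated otherwise, and noetherian means left and right noetherian. We start from the construction of de Thanhoffer de V\"olcsey and Presotto \cite{dTP}, which makes sense without commutativity.

\begin{definition}\label{def:pair}
A morphism of nonzero rings $B\mor S$ is \emph{relative Frobenius of rank $n$} if $S$ has a basis $e_1,\ldots,e_n$ as a right $B$-module and we are given a $B$-bimodule map $\lambda:S\mor B$ such that $s\mapsto\lambda(s\,\cdot)$ is a bijection $S\mor\Hom_B(S,B)$.
\end{definition}

The elements $f_r$ with $\lambda(f_re_{r'})=\delta_{rr'}$ form a left basis of $S$. The element $\kappa=\sum_r e_r\otimes f_r\in S\otimes_BS$ does not depend on the basis, and $s\kappa=\kappa s$ for $s\in S$. One puts
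\[ \Pi_B(S)=T_{B\times S}({}_BS_S\oplus{}_SS_B)\big/\big(1\otimes1\in S\otimes_SS,\ \ \kappa\in S\otimes_BS\big). \]
For noncommutative $S$ this algebra depends on $\lambda$. It is the two-vertex case of the following notion.

\begin{definition}\label{def:species}
A \emph{Frobenius species} consists of finitely many nonzero rings $A_i$, of $A_i$-$A_j$-bimodules $V_{ij}$, and of elements
\[ \omega_{ij}=\sum_{r=1}^{c_{ij}}v_r\otimes v^r\ \in\ V_{ij}\otimes_{A_j}V_{ji} \]
such that
\begin{itemize}
\item $(v_r)_r$ is a right $A_j$-basis of $V_{ij}$ and $(v^r)_r$ is a left $A_j$-basis of $V_{ji}$,
\item $a\omega_{ij}=\omega_{ij}a$ for all $a\in A_i$,
\item the graph in which $i$ and $j$ are joined when $c_{ij}\neq0$ is connected.
\end{itemize}
With $A=\prod A_i$, $V=\bigoplus V_{ij}$ and $\omega=\sum\omega_{ij}$, its \emph{preprojective algebra} is
\[ \Pi=T_A(V)/(\omega). \]
The species is \emph{finite over $R$} if $A$ is a module-finite $R$-algebra and $R$ acts centrally on $V$. We call $C=(c_{ij})$ the \emph{matrix} of the species and write $\rho$ for its spectral radius.
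\end{definition}

\begin{remark}
\begin{itemize}
\item If $C$ has zero diagonal, then $2-C$ is a generalized Cartan matrix. It is of finite, affine or indefinite type according as $\rho<2$, $\rho=2$ or $\rho>2$ \cite[Theorem 4.3]{Kac}.
\item A pair of rank $n$ gives $C=\left(\begin{smallmatrix}0&1\\ n&0\end{smallmatrix}\right)$ and $\rho=\sqrt n$. Rank 4 is the affine type $A_2^{(2)}$.
\item Preprojective algebras of quivers are examples with $A_i=R$. The algebras of Geiss, Leclerc and Schr\"oer \cite{GLS} are examples with $A_i=k[\varepsilon]/(\varepsilon^{d_i})$. Definition \ref{def:species} is a variant of the dualisable pro-species of K\"ulshammer \cite{Kul}. See also \cite{Kap,VdB}.
\end{itemize}
\end{remark}

\begin{remark}
The theorem that we extend is \cite[Theorem 5.1]{dTP}: for a commutative pair $S/R$ of rank 4, the algebra $\Pi_R(S)$ is noetherian and finite over its center. Its proof deforms the commutative Frobenius algebras of dimension 4 into each other and computes in the most degenerate one. When 2 is invertible, Belmans, Presotto and Van den Bergh \cite{BPV} identified a corner of this algebra with a Clifford algebra.

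For semisimple $A$ much is known. Baer, Geigle and Lenzing \cite{BGL} proved that the preprojective algebra of a tame hereditary Artin algebra is a noetherian PI ring. For $A=k^m$, finiteness over the center was studied by Erdmann and Solberg \cite{ES} in Koszul dual terms. For bimodules of rank $(2,2)$, noetherianity was proved by Van den Bergh over smooth commutative schemes \cite{VdB} and by Chan and Nyman over fields \cite{CN}. These last two results allow bimodules that are not central over any large subring, and they are not contained in ours.
\end{remark}

\subsection{Statement of the Results}
In \S\ref{sec:noeth} we settle the noetherian property. The rings $A_i$ need not be commutative, regular, self-injective or flat over $R$.

\begin{theorem*}[see \ref{thm:noeth}]
Let $\Pi$ belong to a Frobenius species that is finite over $R$. Then $\Pi$ is noetherian if and only if $\rho\le2$. In particular, for a relative Frobenius pair $S/B$ of module-finite $R$-algebras, $\Pi_B(S)$ is noetherian if and only if the rank is at most $4$.
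\end{theorem*}

For $\rho<2$ the algebra is finite over $R$, and for $\rho>2$ it is not finite over its center. For $\rho=2$ the answer depends on more than $C$. After some homological preparation in \S\ref{sec:hom}, we treat rank 4 in \S\ref{sec:four}. The \emph{Nakayama automorphism} $\nu$ of a Frobenius $R$-algebra $S$ is defined by $\lambda(ab)=\lambda(b\,\nu(a))$.

\begin{theorem*}[see \ref{thm:four}]
Let $S$ be a Frobenius $R$-algebra of rank $4$, not necessarily commutative, and assume that $R\otimes_\ZZ\QQ$ is reduced. Then $\Pi_R(S)$ is finite over its center if and only if $\nu$ has finite order.
\end{theorem*}

The assumption holds if $R$ is reduced or has positive characteristic. It is not needed when $S$ is commutative. In general it cannot be dropped: \S\ref{app:example} gives a counterexample with $\nu^2=1$ over $\QQ[\varepsilon]/(\varepsilon^2)$.

In \S\ref{sec:comm} we keep the rings commutative and find all affine types in which the theorem of \cite{dTP} holds unchanged.

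\begin{theorem*}[see \ref{thm:comm}]
Let $2-C$ be a Cartan matrix of affine type other than $A_l^{(1)}$ and $C_l^{(1)}$. For every Frobenius species of commutative noetherian rings with matrix $C$, the algebra $\Pi$ is noetherian and finite over its center. In each of the excluded types there is a counterexample.
\end{theorem*}

We do not obtain a criterion for finiteness over the center for arbitrary noncommutative species with $\rho=2$.

The three proofs enlarge the class of base rings in the following steps:
\[
\begin{array}{lccccc}
\text{\ref{thm:noeth}:}&\text{field}&\mor&\text{dense open part of a domain}&\mor&R\\[2pt]
\text{\ref{thm:four}:}&\text{alg.\ closed field}&\mor&\text{artinian local ring}&\mor&R\\[2pt]
\text{\ref{thm:comm}:}&\ZZ[t_1,\ldots,t_N]&\mor&\text{local ring with }k=\overline k&\mor&R
\end{array}
\]
The first proof uses no classification. It rests on the fact that the Hilbert function of a torsion-free module is eventually concave, while that of the torsion in a finitely presented module is eventually convex. Concavity is a form of the classical defect argument for tame algebras \cite{BGL}. Convexity gives a bound of Castelnuovo--Mumford type which is uniform over $\Spec R$. The third proof combines a theorem of Stafford and Zhang \cite{SZ} with universal families, an idea that \cite{dTP} attributes to de Jong.

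\section{Preliminaries}\label{sec:prelim}
In \S\S\ref{sec:prelim}--\ref{sec:hom} we fix a Frobenius species that is finite over $R$. Each $\Pi_d$ is then a finitely generated $R$-module. If $R'$ is a commutative noetherian $R$-algebra, then $\Pi\otimes_RR'$ is zero or belongs to a species which is finite over $R'$ and has the same matrix. The algebra $\Pi^{\mathrm{op}}$ also belongs to a species with matrix $C$, so whatever we prove on the right holds on the left.

Graded modules are assumed to vanish in sufficiently negative degrees. We call them \emph{bounded} if they also vanish in large degrees. We write $1_i$ for the unit of $A_i$ and $\omega=\sum v_r\otimes v^r$, where the sum now runs over all $i,j,r$.

For a graded $\Pi$-module $M$ consider the Koszul complex
\begin{equation}\label{eq:koszul}
M_{d-2}\mor M_{d-1}\otimes_AV\mor M_d,
\end{equation}
with maps $m\mapsto\sum mv_r\otimes v^r$ and $m\otimes v\mapsto mv$. Its homology groups, from left to right, are denoted by $H_2(M)_d$, $H_1(M)_d$ and $H_0(M)_d$.

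\begin{lemma}\label{lem:koszul}
\begin{enumerate}
\item A short exact sequence of graded modules gives a long exact sequence for $H_*$.
\item $H_0(M)=M/MV$ and $H_2(M)_d=\{m\in M_{d-2}\mid mV=0\}$.
\item $H_1(X\otimes_A\Pi)=0$ for every $A$-module $X$.
\item Let $N$ be a graded submodule of a finitely generated graded free module $P$. Then $0\to H_1(P/N)\to H_0(N)\to H_0(P)$ is exact, and $N$ is finitely generated if and only if $H_1(P/N)$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because $V$ is left projective, and (2) because the $v_r$ and the $v^r$ form bases. As $\omega$ commutes with $A$, the module $\Pi_d$ is the cokernel of $\Pi_{d-2}\to\Pi_{d-1}\otimes_AV$ for $d\geq1$. This remains true after applying $X\otimes_A-$, which gives (3). The sequence in (4) follows from (1) and (3). Since each $N_d$ is finitely generated over $R$, the module $N$ is finitely generated exactly when $H_0(N)$ is bounded.
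\end{proof}

By the Perron--Frobenius theorem there are real numbers $\delta_i>0$ with $\sum_j\delta_jc_{ji}=\rho\delta_i$. If $\rho=2$ we choose them to be integers. For an $A$-module $X$ of finite length over $R$ put
\[ \ell(X)=\sum_i\delta_i\length_R(X1_i). \]
This function is additive, and $\ell(X)\ge\min_i\delta_i$ for $X\ne0$. As $V_{ij}$ is left free of rank $c_{ji}$, we have $\ell(X\otimes_AV)=\rho\,\ell(X)$.

Call a graded $\Pi$-module \emph{small} if it is finitely generated and its components have finite length over $R$. If the components of $M$ have finite length, then by \eqref{eq:koszul} the function $h_M(d)=\ell(M_d)$ satisfies
\begin{equation}\label{eq:euler}
h_M(d)-\rho\,h_M(d-1)+h_M(d-2)=\sum_{i=0}^2(-1)^i\ell\big(H_i(M)_d\big).
\end{equation}

\begin{lemma}\label{lem:local}
Let $\Lambda$ be an $\NN$-graded $R$-algebra, generated in degrees $0$ and $1$, whose components are finitely generated $R$-modules. Let $Z$ be its center.
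\begin{enumerate}
\item If $\Lambda/\fm\Lambda$ is bounded for all maximal ideals $\fm$ of $R$, then $\Lambda$ is bounded.
\item $\Lambda$ is finite over $Z$ if and only if $\Lambda/Z_{>0}\Lambda$ is bounded. This property passes to graded quotients and to base changes of $\Lambda$.
\item Suppose that for each $\fm$ there is a flat $R$-algebra $R'$ with $\fm R'\neq R'$ such that $\Lambda\otimes_RR'$ is finite over its center. Then $\Lambda$ is finite over its center.
\end{enumerate}
\end{lemma}
\begin{proof}
The supports of the $\Lambda_d$ form a descending chain of closed subsets of $\Spec R$. In (1) their intersection is empty by Nakayama's lemma, so one of them is empty. Part (2) is the graded Nakayama lemma. For (3), note that $Z_d$ is the kernel of the map which takes commutators with finitely many generators. Hence the formation of $\Lambda/Z_{>0}\Lambda$ commutes with flat base change, and (1) applies to this quotient.
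\end{proof}

\section{$\Pi$ is noetherian if and only if $\rho\le2$}\label{sec:noeth}
The aim of this section is the following trichotomy.

\begin{theorem}\label{thm:noeth}
Let $\Pi$ belong to a Frobenius species that is finite over $R$.
\begin{enumerate}
\item If $\rho<2$, then $\Pi$ is a finitely generated $R$-module.
\item If $\rho=2$, then $\Pi$ is noetherian.
\item If $\rho>2$, then $\Pi$ is neither left nor right noetherian, and it is not finite over its center.
\end{enumerate}
\end{theorem}

For a graded module $M$, let $\tau M$ be the submodule of elements that are killed by $\Pi_{\ge d}$ for some $d$. As $V$ is finitely generated, $H_2(M/\tau M)=0$.

\begin{lemma}[Concavity]\label{lem:concave}
Let $\rho\le2$ and let $M$ be small. Then $\tau M$ and $H_1(M)$ are bounded. If $\rho<2$, then $M$ is bounded.
\end{lemma}
\begin{proof}
Put $\overline M=M/\tau M$, $h=h_{\overline M}$ and $\Delta(d)=h(d)-h(d-1)$. For large $d$ we have $H_0(\overline M)_d=H_2(\overline M)_d=0$, so \eqref{eq:euler} reads
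\[ \Delta(d-1)-\Delta(d)=\ell\big(H_1(\overline M)_d\big)+(2-\rho)\,h(d-1). \]
Thus $\Delta$ is eventually nonincreasing. From that point on it cannot be negative, since $h\geq0$. So $\Delta$ converges, and both terms on the right tend to zero. The nonzero values of $\ell$ are bounded away from zero. Hence $H_1(\overline M)$ is bounded, and so is $\overline M$ if $\rho<2$.

The exact sequence $H_1(\overline M)\to H_0(\tau M)\to H_0(M)$ shows that $\tau M$ is finitely generated, and therefore bounded. So $M$ and $\overline M$ agree in large degrees, and the lemma follows.
\end{proof}

\begin{lemma}[Convexity]\label{lem:convex}
Let $\rho=2$ and let $M$ be small, with $H_1(M)_d=0$ for $d\ge d_0+2$. Then $(\tau M)_d=0$ for $d\ge d_0+h_M(d_0)$.
\end{lemma}
\begin{proof}
Since $H_2(M/\tau M)=0$, the group $H_1(\tau M)$ embeds in $H_1(M)$. By \eqref{eq:euler}, the function $g=h_{\tau M}$ satisfies $g(d)-2g(d-1)+g(d-2)\ge0$ for $d\ge d_0+2$. So $g$ is convex on $[d_0,\infty)$. It takes integer values, and it is eventually zero by Lemma \ref{lem:concave}. Hence from $d_0$ on it drops by at least 1 at each step until it reaches zero. Finally $g(d_0)\le h_M(d_0)$.
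\end{proof}

This bound does not depend on $A$ or on $R$. We can therefore use it in all fibres at once.

\begin{lemma}\label{lem:generic}
Let $\rho=2$, let $R$ be a domain and let $M$ be a finitely generated graded $\Pi$-module which is torsion-free over $R$. Then there is an element $0\ne f\in R$ such that, for each large $d$, the module $H_1(M)_d$ is killed by a power of $f$.
\end{lemma}
\begin{proof}
Write $M=P/N$ with $P$ finitely generated graded free, and let $K$ be the fraction field of $R$. By Lemmas \ref{lem:concave} and \ref{lem:koszul}(4), applied over $K$, the module $N\otimes_RK$ is finitely generated over $\Pi\otimes_RK$. Choose a finitely generated graded submodule $N'\subset N$ such that $N/N'$ is $R$-torsion, and put $M'=P/N'$. Let $P$ and $N'$ be generated in degrees $\le d_0$.

For $\fq\in\Spec R$ let $F_\fq=M'\otimes_Rk(\fq)$, and let $h_\fq$ be its Hilbert function over the base field $k(\fq)$:
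\[ h_\fq(d)=\sum_i\delta_i\dim_{k(\fq)}\big(M'_d1_i\otimes_Rk(\fq)\big). \]
The generators and relations of $F_\fq$ lie in degrees $\le d_0$, so $H_0(F_\fq)_d=H_1(F_\fq)_d=0$ for $d>d_0$. As $M'_{d_0}$ is finitely generated over $R$, there is an integer $b$ with $h_\fq(d_0)\le b$ for all $\fq$. Put $d_1=d_0+b+2$. Lemma \ref{lem:convex} gives $H_2(F_\fq)_d=0$ for $d\ge d_1$, and hence
\[ h_\fq(d)=2h_\fq(d-1)-h_\fq(d-2)\qquad\text{for all }d\ge d_1\text{ and all }\fq. \]

Choose $f\ne0$ such that $(M'_d1_i)_f$ is free over $R_f$ for all $i$ and all $d<d_1$. By the recursion, $h_\fq=h_{(0)}$ whenever $f\notin\fq$. Each term of $h_\fq(d)$ is at least the corresponding term of $h_{(0)}(d)$. So for all $d$ and $i$ the module $(M'_d1_i)_f$ has constant fibre dimension, and it is therefore projective over the domain $R_f$. The kernel $N/N'$ of $M'\to M$ is torsion, so $M'_f=M_f$. Thus $(H_1(M)_d)_f=(H_1(M')_d)_f=0$ for $d>d_0$.
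\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noeth}]
(1) By Lemma \ref{lem:concave} each $\Pi/\fm\Pi$ is bounded. Apply Lemma \ref{lem:local}(1).

(2) By passing to leading terms, it is enough to show that graded right ideals are finitely generated. Suppose not. As in Cohen's theorem in commutative algebra, Zorn's lemma gives a graded right ideal $N$ which is maximal among those that are not finitely generated. Put $M=\Pi/N$. Every nonzero graded submodule $L$ of $M$ is finitely generated, and $H_1(M/L)$ is bounded by Lemma \ref{lem:koszul}(4). Consequently
\begin{equation}\label{eq:onto}
H_1(L)_d\mor H_1(M)_d\quad\text{is surjective for large }d.
\end{equation}

Let $\fp$ be maximal among the annihilators in $R$ of nonzero homogeneous elements of $M$. Then $\fp$ is prime, and $L=\{m\in M\mid m\fp=0\}$ is a nonzero graded submodule which is torsion-free over $R/\fp$. Apply Lemma \ref{lem:generic} to $L$ over $R/\fp$, and lift the resulting element to $f\in R\setminus\fp$. By \eqref{eq:onto}, $H_1(M)_d$ is killed by a power of $f$ for each large $d$.

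On the other hand, multiplication by $f$ is an isomorphism $L\to Lf$. So the image of $H_1(Lf)$ in $H_1(M)$ lies in $H_1(M)f$. Now \eqref{eq:onto}, applied to $Lf$, gives $H_1(M)_d=H_1(M)_df$ for large $d$. It follows that $H_1(M)$ is bounded. Then $N$ is finitely generated, a contradiction.

(3) Choose $\fm$ with $A\ne\fm A$, and let $h$ be the Hilbert function of $\Pi/\fm\Pi$. By Lemma \ref{lem:koszul}(3) and \eqref{eq:euler}, $h(d)\ge\rho h(d-1)-h(d-2)$. Since $h(-1)=0<h(0)$, induction gives $h(d)\ge(\rho-1)h(d-1)$. So $\Pi/\fm\Pi$ grows exponentially. By Stephenson and Zhang \cite{StZ}, a left or right noetherian $\NN$-graded algebra over a field with finite dimensional components has subexponential growth. Hence $\Pi$ is noetherian on neither side. If $\Pi$ were finite over its center, the center would be a finitely generated $R$-algebra by the Artin--Tate lemma, and $\Pi$ would be noetherian.
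\end{proof}

\section{Projective dimensions for $\rho=2$}\label{sec:hom}
In this section $\rho=2$. The two lemmas below are tools for the study of the center. Resolutions of this kind are familiar from \cite[\S6]{dTP}, \cite[\S12]{GLS} and \cite{VdB}. We derive what we need from Lemma \ref{lem:convex}.

\begin{lemma}\label{lem:flat}
Each $\Pi_d$ is projective over $A$ on both sides, and $\ell(X\otimes_A\Pi_d)=(d+1)\ell(X)$ for $X$ of finite length. The Koszul complex
\begin{equation}\label{eq:exact}
0\mor\Pi\mor\Pi\otimes_AV\mor\Pi\mor A\mor0
\end{equation}
is exact.
\end{lemma}
\begin{proof}
Let $X$ have finite length. Lemma \ref{lem:convex} with $d_0=-1$ shows that $\tau(X\otimes_A\Pi)=0$. So the only Koszul homology of $X\otimes_A\Pi$ is $H_0=X$, and \eqref{eq:euler} gives the formula for $\ell$. In particular the right exact functor $-\otimes_A\Pi_d$ is exact on modules of finite length.

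Let $X'\subset X$ be finitely generated $A$-modules. By what we just showed, an element of the kernel of $X'\otimes\Pi_d\to X\otimes\Pi_d$ vanishes in $\big(X'/(X'\cap\fm^aX)\big)\otimes\Pi_d$ for all maximal ideals $\fm$ and all $a$. By the Artin--Rees lemma it lies in $\fm^a(X'\otimes\Pi_d)$ for all $\fm$ and $a$, so it is zero by Krull's intersection theorem. Thus $\Pi_d$ is left flat, hence left projective. By symmetry it is right projective.

Finally, the first map in \eqref{eq:exact} is injective modulo every $\fm^a$, as we see by taking $X=A/\fm^aA$. So it is injective.
\end{proof}

\begin{lemma}\label{lem:pd}
We have $\gldim\Pi\le\gldim A+2$. If $A$ is commutative and regular and all its maximal ideals have height $g$, then every nonzero $\Pi$-module $M$ of finite length over $R$ has projective dimension exactly $g+2$.
\end{lemma}
\begin{proof}
For any $\Pi$-module $M$, graded or not, consider the complex
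\begin{equation}\label{eq:resolution}
0\mor M\otimes_A\Pi\mor M\otimes_AV\otimes_A\Pi\mor M\otimes_A\Pi\mor M\mor0
\end{equation}
with maps
\[ m\otimes p\mapsto\sum(mv_r\otimes v^r\otimes p+m\otimes v_r\otimes v^rp),\qquad m\otimes v\otimes p\mapsto mv\otimes p-m\otimes vp. \]
For $M=\Pi$ its terms are graded bimodules which are projective on either side, and $-\otimes_\Pi A$ turns it into \eqref{eq:exact}. By the graded Nakayama lemma it is exact. It then splits as a complex of left modules, so \eqref{eq:resolution} is exact for all $M$. The functors $-\otimes_AV$ and $-\otimes_A\Pi$ are exact and preserve projectives. This proves the first claim.

For the second claim, $\Ext^i_\Pi(X\otimes_A\Pi,\Pi)=\Ext^i_A(X,\Pi)$ vanishes for $i\neq g$ if $X$ has finite length. So $\Ext^i_\Pi(M,\Pi)=0$ for $i<g$, and the groups with $i=g,g+1,g+2$ form the cohomology of
\begin{equation}\label{eq:ext}
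\Ext_A^g(M,\Pi)\mor\Ext_A^g(M\otimes_AV,\Pi)\mor\Ext^g_A(M,\Pi).
\end{equation}
The rule $\chi\mapsto\big(x\mapsto\sum\chi(x\otimes v_r)\otimes v^r\big)$ is a natural isomorphism
\[ \Hom_A(X\otimes_AV,Y)\cong\Hom_A(X,Y\otimes_AV). \]
It identifies the middle term of \eqref{eq:ext} with $\Ext^g_A(M,\Pi\otimes_AV)$.

Grade the terms of \eqref{eq:ext} by the degree in $\Pi$. Each differential is a sum of two parts. One comes from the action on $M$ and preserves the degree. The other raises the degree by one, and up to sign it is $\Ext_A^g(M,-)$ applied to the corresponding map of \eqref{eq:exact}. The sequence \eqref{eq:exact} splits over $A$, so these leading parts form a complex which is exact at its first two terms. By induction on the top degree of a cocycle, \eqref{eq:ext} is exact at its first two terms as well.

Hence $\Ext^i_\Pi(M,\Pi)=0$ for $i\le g+1$. As $\Pi$ is noetherian and $M\ne0$ has finite projective dimension, this group is nonzero when $i$ is the projective dimension of $M$. That dimension is therefore $g+2$.
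\end{proof}

\section{When $\Pi_R(S)$ is finite over its center}\label{sec:four}
In this section $S$ is an $R$-algebra which is relative Frobenius of rank 4, with form $\lambda$ and Nakayama automorphism $\nu$. We put $\Pi=\Pi_R(S)$. By Theorem \ref{thm:noeth} this algebra is always noetherian.

\begin{theorem}\label{thm:four}
\begin{enumerate}
\item If $S$ is commutative, then $\Pi$ is finite over its center.
\item If $R\otimes_\ZZ\QQ$ is reduced, then $\Pi$ is finite over its center if and only if $\nu$ has finite order.
\end{enumerate}
\end{theorem}

Part (1) is the statement of \cite{dTP}. We include a short proof because it is needed for (2). See also Remark \ref{rem:two}.

Let $\alpha\in{}_SS_R$ and $\beta\in{}_RS_S$ be the two copies of $1_S$. The relations of $\Pi$ are $\beta\alpha=0$ and $\sum e_r\alpha\beta f_r=0$. Let $E=1_R\Pi1_R$, graded by $E_d=1_R\Pi_{2d}$. It is generated by the elements $x_s=\beta s\alpha$, and
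\begin{equation}\label{eq:corner}
E=T_R(\overline S)/(\mathcal R),\qquad \overline S=S/R,\quad\mathcal R=\text{the image of }S\kappa\text{ in }\overline S\otimes\overline S.
\end{equation}
The module $\overline S$ is projective of rank 3. By Lemma \ref{lem:flat}, $E_d$ is projective of rank $2d+1$. In particular $\mathcal R$ is a direct summand of rank 4.

\begin{lemma}\label{lem:corner}
Multiplication by $1_R$ is an isomorphism $Z(\Pi)\to Z(E)$. The algebra $\Pi$ is finite over its center if and only if $E$ is.
\end{lemma}
\begin{proof}
The injectivity in \eqref{eq:exact} says that
\begin{equation}\label{eq:faithful}
p\in\Pi1_S\text{ and }pS\alpha=0\quad\Longrightarrow\quad p=0.
\end{equation}
So $Z(\Pi)\to Z(E)$ is injective.

Let $w\in Z(E)$ and $p=\sum e_r\alpha w\beta f_r$. As $w$ commutes with $\beta f_rs\alpha$, we have $ps\alpha=(\sum e_r\alpha\beta f_r)s\alpha w=0$. Hence $p=0$, so $\sum e_r\alpha w\otimes\beta f_r$ is a cycle in \eqref{eq:exact}. It is the image of some $w'\in1_S\Pi1_S$, which means that $w's\alpha=s\alpha w$ for all $s\in S$. By \eqref{eq:faithful} this implies $w's=sw'$ and $\beta w'=w\beta$. So $w+w'$ is central in $\Pi$.

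For the last claim, $E$ is a direct summand of $\Pi$ as a $Z(\Pi)$-module. Conversely $\Pi=S+\sum pEq$, where $p$ runs through $1_R$ and the $e_r\alpha$, and $q$ through $1_R$ and the $\beta f_r$.
\end{proof}

The next argument is that of \cite[\S3]{BPV}. Working with symmetric tensors avoids inverting 2.

\begin{lemma}\label{lem:clifford}
If $S$ is commutative, the elements $x_s^2$ are central in $E$, and $E$ is finite over the subalgebra that they generate.
\end{lemma}
\begin{proof}
The symmetric tensors form a direct summand $\Gamma\subset\overline S\otimes\overline S$ of rank 6, spanned by the $s\otimes s$. Since $\kappa$ is symmetric and $s\kappa=\kappa s$, we have $\mathcal R\subset\Gamma$. So $G=\Gamma/\mathcal R$ is projective of rank 2. The map $s\mapsto s\otimes s$ defines a quadratic form on $\overline S\otimes\Sym G$ with values in $\Sym G$. Let $\Cl$ be its Clifford algebra, with $\overline S$ in degree 1 and $G$ in degree 2. Its components are projective over $R$, with Hilbert series
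\[ (1+t)^3/(1-t^2)^2=\sum_d(2d+1)t^d. \]
The map $T_R(\overline S)\to\Cl$ sends an element of $\Gamma$ to its class in $G$. So it is surjective and factors through $E$. Comparing ranks gives $E\cong\Cl$.
\end{proof}

\begin{lemma}\label{lem:field}
Let $R=k$ be an algebraically closed field.
\begin{enumerate}
\item If $\nu^N=1$ and $m$ is a positive multiple of $4N$, then all $x_s^m$ are central in $E$, and they generate an ideal of finite codimension.
\item If $E$ is finite over its center, then $\nu$ has finite order.
\end{enumerate}
\end{lemma}
\begin{proof}
For commutative $S$ we have $\nu=1$ and Lemma \ref{lem:clifford} applies. The noncommutative algebras are treated in \S\ref{app:field}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
By Lemma \ref{lem:corner} we may work with $E$. Part (1) is then Lemma \ref{lem:clifford}.

For (2), a primary decomposition of the zero ideal embeds $R$ in a finite product of artinian local rings $R_i$. Each $R_i$ is a quotient of the localization of $R$ at an associated prime. If its residue field has characteristic 0, then this localization is reduced, and so $R_i$ is a field. Otherwise the maximal ideal of $R_i$ contains a prime number $p$.

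Suppose that $E$ is finite over its center. By Lemmas \ref{lem:local}(2) and \ref{lem:field}(2), $\nu$ has finite order over the residue field $k_i$ of $R_i$. The kernel of $GL_4(R_i)\to GL_4(k_i)$ is trivial or has $p$-power exponent. So $\nu$ has finite order over each $R_i$, and hence over $R$.

Conversely let $\nu^N=1$. Consider the generic element
\[ x=\sum_rt_rx_{e_r}\in E[t_1,\ldots,t_4]. \]
By Lemma \ref{lem:field}(1), $x^{4N}$ becomes central over each $\overline{k_i}$, and hence over each $k_i$. Suppose that the maximal ideal $\fm$ of $R_i$ contains $p$, and that an element $w$ is central modulo $\fm^a$ with $a\geq1$. For any $y$ we have $[w,[w,y]]\equiv0$ modulo $\fm^{2a}$, so
\[ [w^p,y]=\sum_{j=0}^{p-1}w^j[w,y]w^{p-1-j}\equiv p\,w^{p-1}[w,y]\equiv0\pmod{\fm^{a+1}}. \]
It follows that there is a positive multiple $m$ of $4N$ such that $x^m$ is central over every $R_i$. As $E$ is projective over $R$, the element $x^m$ is central over $R$.

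So the coefficients of $x^m$ are central elements of $E_m$. Let $\Lambda$ be the quotient of $E$ by the ideal that they generate. By Lemma \ref{lem:field}(1) all geometric fibres of $\Lambda$ are bounded. Lemma \ref{lem:local} now shows that $\Lambda$ is bounded and that $E$ is finite over its center.
\end{proof}

\begin{remark}\label{rem:two}
We have not used base change for the center, and the center can in fact jump. If $S=k[s,t]/(s^2,t^2)$ and $k$ has characteristic 2, the presentation \eqref{eq:local} below shows that $E$ is commutative. By Lemma \ref{lem:corner}, $Z(\Pi)_2$ then has dimension 3. So the rank formula in \cite[\S4]{dTP}, which gives 0, does not hold in characteristic 2.
\end{remark}

\section{Commutative species of affine type}\label{sec:comm}
In this section $C$ has zero diagonal and $\rho=2$, so that $2-C$ occurs in the list of affine Cartan matrices \cite[\S4.8]{Kac}. The types $A_l^{(1)}$ and $C_l^{(1)}$ are those in which every column of $C$ has sum 2. No base ring is given in advance.

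\begin{theorem}\label{thm:comm}
The following are equivalent.
\begin{enumerate}
\item $2-C$ is not of type $A_l^{(1)}$ or $C_l^{(1)}$.
\item For every Frobenius species of commutative noetherian rings with matrix $C$, the algebra $\Pi$ is noetherian and finite over its center.
\end{enumerate}
\end{theorem}

Call $C$ \emph{rooted} if its graph is a tree with a vertex $o$ such that $c_{ij}=1$ whenever $j$ is a child of $i$. Here a child of $i$ is a neighbour which is further from $o$.

\begin{lemma}\label{lem:rooted}
Under condition (1), $C$ is rooted. Its entries are at most $3$ unless the type is $A_2^{(2)}$.
\end{lemma}
\begin{proof}
We inspect the list. Apart from $A_l^{(1)}$, every affine diagram is a tree with $\min(c_{ij},c_{ji})=1$ on each edge. An edge with $c_{ij}=1<c_{ji}$ requires $o$ to lie on the side of $i$, and the other edges impose nothing. There are at most two such edges. If there are two, the diagram is a path and they are double edges at its ends. The two requirements conflict only if both vertices $i$ are end points of the path. In that case all column sums are 2 and the type is $C_l^{(1)}$. The entry 4 occurs only in $A_2^{(2)}$.
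\end{proof}

\begin{lemma}\label{lem:normalform}
Let $C$ be rooted and let the $A_i$ be commutative. Then the species determines a relative Frobenius pair $A_j/A_i$ of rank $c_{ji}$ for each child $j$ of each vertex $i$. Every such system of pairs comes from a species. The species is finite over $A_o$ if this ring is noetherian, and up to isomorphism $\Pi$ depends only on the ring maps $A_i\to A_j$.
\end{lemma}
\begin{proof}
Let $j$ be a child of $i$ and write $\omega_{ij}=v\otimes v'$. Define $\varphi:A_i\to A_j$ by $av=v\varphi(a)$. From $a\omega_{ij}=\omega_{ij}a$ we get $v'a=\varphi(a)v'$. So both $V_{ij}$ and $V_{ji}$ can be identified with $A_j$, and then $\omega_{ij}=1\otimes1$.

An element $\omega_{ji}=\sum e_r\otimes f_r\in A_j\otimes_{A_i}A_j$ as in Definition \ref{def:species} amounts to an $A_j$-linear isomorphism
\[ \Hom_{A_i}(A_j,A_i)\mor A_j,\qquad\mu\mapsto\sum\mu(e_r)f_r. \]
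This proves all claims but the last. It also shows that any other choice has the form $\omega'_{ji}=u_j\omega_{ji}$ with $u_j\in A_j^\times$.

Define units $y_j\in A_j$ recursively by $y_o=1$ and $y_j=\varphi(y_i)u_j^{-1}$. Consider the automorphism of $T_A(V)$ which multiplies $V_{ij}$ by $\varphi(y_i)$ and fixes $V_{ji}$, for each child $j$ of each $i$. It sends $\omega_{ij}$ to $y_i\omega_{ij}$ and $\omega_{ji}$ to $y_j\omega'_{ji}$. So it sends $1_i\omega$ to $y_i1_i\omega'$ for all $i$, and it identifies the two preprojective algebras.
\end{proof}

\begin{lemma}\label{lem:universal}
Let $C$ be rooted with entries at most $3$, and let the $A_i$ be commutative. Suppose that $R=A_o$ is local with algebraically closed residue field $k$. Then $\Pi\cong\widetilde\Pi\otimes_{\widetilde A_o}R$, where $\widetilde\Pi$ belongs to a species with matrix $C$ whose rings $\widetilde A_i$ are polynomial rings over $\ZZ$, all in the same finite number of variables.
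\end{lemma}
\begin{proof}
Each $A_i$ is semilocal with residue fields $k$. Let $j$ be a child of $i$ and $n=c_{ji}$. A commutative Frobenius $k$-algebra of dimension at most 3 is a product of algebras $k[t]/(t^a)$, so it is generated by one element. By the Chinese remainder theorem and Nakayama's lemma,
\[ A_j=A_i[s_j]/(s_j^n+a_{j1}s_j^{n-1}+\cdots+a_{jn}). \]
By induction, $A_i$ has an $R$-basis consisting of monomials in the $s_{i'}$ on the path from $o$ to $i$, and this basis contains 1. Expand all $a_{jr}$ in these bases and replace each coefficient by a new indeterminate. Let $\widetilde A_o$ be the polynomial ring over $\ZZ$ in all these indeterminates, and define $\widetilde A_j$ from $\widetilde A_i$ by the resulting monic equation.

Each $\widetilde A_j/\widetilde A_i$ is relative Frobenius, with the coefficient of $s_j^{n-1}$ as its form. Specializing the indeterminates gives back the maps $A_i\to A_j$. So $\Pi\cong\widetilde\Pi\otimes R$ by Lemma \ref{lem:normalform}.

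Let $t_j$ be the indeterminate which replaces the coefficient of 1 in $a_{jn}$. The equation of $\widetilde A_j$ expresses $t_j$ as a polynomial in $s_j$, the earlier $s_{i'}$ and the other indeterminates attached to $j$. By induction, $\widetilde A_j$ is the polynomial ring obtained from $\widetilde A_i$ by exchanging the variable $t_j$ for $s_j$.
\end{proof}

We use the following theorem of Stafford and Zhang \cite[\S5]{SZ}: \emph{a noetherian PI ring of finite global dimension whose simple modules all have the same projective dimension is integral over its center.}

\begin{lemma}\label{lem:universalfinite}
The algebra $\widetilde\Pi$ of Lemma \ref{lem:universal} is finite over its center.
\end{lemma}
\begin{proof}
It is noetherian by Theorem \ref{thm:noeth}. To see that it is a PI ring, let $K$ be an algebraic closure of the fraction field of $\widetilde A_o$. By Lemma \ref{lem:flat}, $\widetilde\Pi$ embeds in $\widetilde\Pi\otimes K$. Each $\widetilde A_i$ is a domain of characteristic 0 which is finite and free over $\widetilde A_o$. So $\widetilde A_i\otimes K$ is a product of copies of $K$.

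Form a graph $Q$ on the points of the $\Spec(\widetilde A_i\otimes K)$, joining each point over $j\neq o$ to its image over the parent of $j$. There is one point over $o$, so $Q$ is a tree. By Lemma \ref{lem:normalform}, $\widetilde\Pi\otimes K$ is the classical preprojective algebra of $Q$. A vertex over $i$ has $c_{ji}$ neighbours over $j$. So the $\delta_i$ give a positive eigenvector with eigenvalue 2 for the adjacency matrix, and $Q$ is extended Dynkin. By \cite[\S3]{CBH}, $\widetilde\Pi\otimes K$ is Morita equivalent to the skew group ring of a finite subgroup of $SL_2(K)$ acting on $K[x,y]$. Hence it is a PI ring.

A primitive quotient of $\widetilde\Pi$ is finite dimensional over a central field, by Kaplansky's theorem. This field is a finitely generated ring by the Artin--Tate lemma, so it is finite. Thus all simple $\widetilde\Pi$-modules are finite. The maximal ideals of $\ZZ[t_1,\ldots,t_N]$ all have height $N+1$. So Lemma \ref{lem:pd} verifies the remaining hypotheses of the theorem of Stafford and Zhang, and $\widetilde\Pi$ is integral over its center. Finally, a PI ring which is finitely generated and integral over a central subring is a finite module over it, by Shirshov's theorem \cite[\S13.8]{MR}.
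\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Assume (1). By Lemmas \ref{lem:rooted} and \ref{lem:normalform} the species is finite over $R=A_o$, so $\Pi$ is noetherian by Theorem \ref{thm:noeth}. In type $A_2^{(2)}$ it is finite over its center by Theorem \ref{thm:four}(1).

In the other types, let $\fm$ be a maximal ideal of $R$. By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA} there is a flat local map from $R_\fm$ to a noetherian local ring $R'$ with algebraically closed residue field. By Lemmas \ref{lem:universal}, \ref{lem:universalfinite} and \ref{lem:local}(2), $\Pi\otimes_RR'$ is finite over its center. Lemma \ref{lem:local}(3) gives the same for $\Pi$.

For the converse, let $k$ be a field and let $q\in k^\times$ have infinite order. Take the quiver with vertex set $\ZZ/N$ and arrows $x:i\to i+1$ and $y:i\to i-1$, and impose $xy=qyx$ at each vertex. For $N=l+1$ this is the algebra $\Pi$ of a species of type $A_l^{(1)}$ with $A_i=k$. For $N=2l$, group the vertices $i$ and $-i$ together. This presents the algebra by a species of type $C_l^{(1)}$, with $A_0=A_l=k$ and $A_i=k\times k$ otherwise.

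In both cases $1_0\Pi1_0$ is the span of the $x^ay^b$ with $a\equiv b\bmod N$ in the quantum plane $k\langle x,y\rangle/(xy-qyx)$. Only the scalars commute with both $x^N$ and $y^N$. So this corner is not finite over its center, and neither is $\Pi$.
\end{proof}

\appendix
\section{Explicit computations for noncommutative $S$ of rank 4}

\subsection{Proof of Lemma \ref{lem:field}}\label{app:field}
Let $k$ be algebraically closed. We use the twists of Zhang \cite{Zha}. If $\theta$ is an automorphism of a graded algebra $D$, then $D^\theta$ is the space $D$ with product $a*b=a\,\theta^d(b)$ for $a\in D_d$. If $D$ is quadratic, then so is $D^\theta$, and $\sum a_i\otimes b_i$ is a relation of $D^\theta$ if and only if $\sum a_i\otimes\theta(b_i)$ is a relation of $D$.

\begin{lemma}\label{lem:twist}
Let $D$ be the homogeneous coordinate ring of $\mathbb P^1$ or of a reduced plane conic.
\begin{enumerate}
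\item If $\theta^m=1$, the $m$-th powers in $D^\theta$ of the elements of $D_1$ are central and generate an ideal of finite codimension.
\item If $D^\theta$ is finite over its center, a power of $\theta$ is scalar on $D_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For homogeneous $w$ we have $w*D=wD$. So homogeneous central elements generate an ideal of finite codimension if and only if they have no common zero on $\Proj D$.

(1) The $m$-th power of $a$ is $a\,\theta(a)\cdots\theta^{m-1}(a)$. It has degree $m$ and is fixed by $\theta$, so it is central. At a given point it is nonzero for general $a$.

(2) Given a component of $\Proj D$, choose a central $w$ of degree $d>0$ which does not vanish on it. For $a\in D_1$ we have $w\,\theta^d(a)=a\,\theta(w)$. Hence $w\big(\theta^d(a)b-a\theta^d(b)\big)=0$ for $a,b\in D_1$, and $\theta^d$ fixes the component pointwise. So a power of $\theta$ fixes all points of $\Proj D$. This curve is connected and spans the ambient projective space, so that power is scalar.
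\end{proof}

Let $S$ be a noncommutative Frobenius algebra of dimension 4. If it is not basic, then $S=M_2(k)$. Suppose that it is basic and not local. Local algebras of dimension at most 3 are commutative, so some block has at least two simple modules. This block is self-injective, so it has no simple projective module. Hence it is all of $S$, and there are two indecomposable projectives, both of length 2. Their socles are distinct and $S$ is connected, so each has the top of the other as its socle. Thus $S$ has a basis $e_{11},e_{12},e_{21},e_{22}$ which multiplies like matrix units, except that $e_{12}e_{21}=e_{21}e_{12}=0$. Call this algebra $S'$.

\medskip\noindent\underline{Case 1: $S=M_2(k)$ or $S=S'$.}
Both algebras have an anti-involution $s\mapsto\overline s$, given by the adjugate matrix, for which $\tr(s)=s+\overline s$ and $n(s)=\overline ss$ are scalars. It follows that
\begin{equation}\label{eq:involution}
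usu=\tr(us)\,u-n(u)\,\overline s\qquad(u,s\in S).
\end{equation}
Let $U=\ker\lambda$. The pairing $(u,a)\mapsto\lambda(ua)$ identifies $S/k$ with $U^*$, and hence $(S/k)^{\otimes2}$ with the bilinear forms on $U$. The tensor $(1\otimes\nu)(s\kappa)$ corresponds to the form
\[ b_s(u,u')=\sum_r\lambda(use_r)\,\lambda(u'\nu(f_r))=\sum_r\lambda(use_r)\,\lambda(f_ru')=\lambda(usu'). \]
As $\lambda\nu=\lambda$, the span of the $b_s$ is stable under $\nu$. By \eqref{eq:corner}, $E=D^\nu$ with $D=T(U^*)/(b_s\mid s\in S)$.

The map $s\mapsto b_s$ is injective, because $\dim\mathcal R=4$. By \eqref{eq:involution} we have $b_s(u,u)=-n(u)\lambda(\overline s)$. So the $b_s$ with $\lambda(\overline s)=0$ fill up the three-dimensional space of alternating forms, and
\[ D=\Sym(U^*)/(n|_U). \]
For $M_2(k)$ we have $U=g\cdot\mathfrak{sl}_2$ with $g$ invertible, and this conic is smooth. For $S'$ the form $n$ is the product of the two diagonal entries. These are independent on $U$ because $\lambda(e_{12})\ne0$, so the conic is a pair of distinct lines.

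Lemma \ref{lem:twist}(1) now gives part (1) of Lemma \ref{lem:field}. For part (2), Lemma \ref{lem:twist}(2) gives a power $\theta$ of $\nu$ which acts on $S/k$ by a scalar $\mu$. Then $\theta$ multiplies commutators in $S$ by $\mu^2$. The elements $e_{12}$ and $e_{21}$ are commutators, so $\mu=1$ and $\theta$ fixes them. Write $\theta(e_{11})=e_{11}+a$ with $a\in k$. Applying $\theta$ to $e_{12}e_{11}=0$ gives $a=0$. Thus $\theta=1$.

\medskip\noindent\underline{Case 2: $S$ is local.}
Let $J$ be the radical. As $S$ is not commutative, $\dim J/J^2=2$, and this is all that we use. Then $J^2=kz$ and $J^3=0$, and we may assume $\lambda(z)=1$. Put $W=J\cap\ker\lambda$. Multiplying $\lambda$ by the central unit $1-\lambda(1)z$ changes neither $S\kappa$ nor $\nu$. So we may also assume $\lambda(1)=0$.

Now $ww'=\lambda(ww')z$ for $w,w'\in W$, and $\kappa=1\otimes z+z\otimes1+\kappa_0$ with $\kappa_0\in W\otimes W$ nondegenerate. We find $w\kappa=w\otimes z+z\otimes w$ and $z\kappa=z\otimes z$. Hence
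\begin{equation}\label{eq:local}
E=T(W\oplus kz)\big/\big(\kappa_0,\ \ w\otimes z+z\otimes w\ (w\in W),\ \ z\otimes z\big).
\end{equation}
For a suitably scaled basis $a,b$ of $W$ we can write $\kappa_0=a\otimes\theta^{-1}(b)-b\otimes\theta^{-1}(a)$ with $\theta\in SL(W)$. Then $E=E'\oplus E'x_z$ with $E'=(\Sym W)^\theta$.

Let $\langle\ ,\ \rangle$ be the alternating form on $W$ with $\langle a,b\rangle=1$. Since $\kappa_0$ is formed from dual bases, $\lambda(ww')=-\langle\theta w,w'\rangle$. It follows that $\nu=-\theta^2$ on $W$. Moreover $\nu$ fixes $1$ and $z$.

In the situation of Lemma \ref{lem:field}(1) we therefore have $\theta^m=1$. If $s$ has component $w$ in $W$, then $x_s^2=x_w^2$ by \eqref{eq:local}, and this element commutes with $x_z$. So (1) follows from Lemma \ref{lem:twist}(1) for $E'$. If $E$ is finite over its center, then so is $E'\cong E/(x_z)$, and a power of $\theta$ is scalar. As $\det\theta=1$, both $\theta$ and $\nu$ have finite order. This proves (2). \qed

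\subsection{An example over the dual numbers}\label{app:example}
Let $R=\QQ[\varepsilon]/(\varepsilon^2)$ and
\[ S=R\langle a,b\rangle\big/\big(a^2,\ b^2,\ ba+(1+\varepsilon)ab-\varepsilon\big). \]
The overlaps $baa$ and $bba$ resolve, so $S$ has the basis $1,a,b,z$ with $z=ab$. We have $za=\varepsilon a$, $bz=\varepsilon b$, $az=zb=0$ and $z^2=\varepsilon z$.

Put $\lambda(1)=\lambda(z)=1$ and $\lambda(a)=\lambda(b)=0$. This is a Frobenius form with $\lambda(ba)=-1$. So $\nu(a)=-a$ and $\nu(b)=-b$, and $\nu^2=1$. Inverting the Gram matrix gives
\[ \kappa=(1+\varepsilon)(-\varepsilon\,1\otimes1+1\otimes z+z\otimes1-z\otimes z)+b\otimes a-a\otimes b. \]
From $\kappa$, $z\kappa$, $a\kappa$ and $\kappa b$ we obtain the defining relations of $E$:
\begin{align*}
x_bx_a&=(1+\varepsilon)x_ax_b,& x_z^2&=\varepsilon x_ax_b,\\
x_zx_a&=-(1+\varepsilon)x_ax_z,& x_bx_z&=-(1+\varepsilon)x_zx_b.
\end{align*}

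These relations are homogeneous for the weights $1,-1,0$ of $x_a,x_b,x_z$. So the center is graded by degree and by weight. An element of degree $d>0$ and weight $d$ has the form $rx_a^d$ with $r\in R$, and
\[ [x_b,rx_a^d]=rd\varepsilon\,x_a^dx_b. \]
The module $E$ is free over $R$, and $x_a^dx_b\notin\varepsilon E$ because $E/(\varepsilon,x_z)=\QQ[x_a,x_b]$. So $rx_a^d$ can be central only if $r\in(\varepsilon)$. Thus all homogeneous central elements of positive degree vanish in $E/(\varepsilon,x_b,x_z)=\QQ[x_a]$. By Lemmas \ref{lem:local}(2) and \ref{lem:corner}, $\Pi_R(S)$ is not finite over its center.

\end{document}
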